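\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\reg}{\mathrm{reg}\,}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}

\begin{document}

\title{Commutative Moufang loops with eight generators embed in alternative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every commutative Moufang loop with at most 8 generators embeds into the loop of invertible elements of a commutative alternative algebra, and that 8 cannot be replaced by 9. For any number of generators the quotient by the centre embeds, but the embeddable loops cannot be defined by quasi-identities in a bounded number of variables.
\end{abstract}

\section{Introduction}
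\hspace{\parindent}
A {\it commutative Moufang loop} (CML) is a loop with the identity
$$x^2\cdot yz=xy\cdot xz.$$
We write CML$_3$ for a CML of exponent 3. The {\it associator} $[x,y,z]$ is defined by $xy\cdot z=(x\cdot yz)[x,y,z]$. For a CML $M$ we denote by $Z(M)$ its centre, by $M^{(1)}$ its associator subloop, and by $M^{[2]}$ the associator subloop of $M^{(1)}$.

The invertible elements of a unital alternative ring $A$ form a Moufang loop $U(A)$. A CML is called {\it special} if it embeds into some $U(A)$. In all our positive results $A$ will be a commutative algebra over the field $\F$ with 3 elements.

\smallskip
Speciality is tied to Manin's problem \cite[Problem 10.2]{Ma} on the order $3^{\delta(n)}$ of the free CML$_3$ $L_n$ of rank $n$. Grishkov and Shestakov \cite[Theorems 1.1 and 1.3]{GS} proved that $L_n$ is special for $n\le 6$ and found $\delta(n)$ in this range. For $n=7$ they showed that $\delta(7)$ is $1014$ if $L_7$ is special and $1035$ otherwise, and they conjectured that $L_7$ is not special.

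Our main result removes the hypothesis of freeness from their embedding theorem and gives the exact bound for the number of generators.

\begin{thm}\label{t1}
Every CML with at most $8$ generators is special. There is a finite CML$_3$ with $9$ generators which is not special.
\end{thm}

Let us recall the earlier work. Upper estimates for $L_n$ come from the associator calculus of Bruck \cite{Br}. Smith \cite{Sm} proposed a formula for $\delta(n)$ under the Triple Argument Hypothesis, which fails for $n\geq 7$ by \cite{GS}. Lower estimates come from Grassmann algebras, as in the papers of Malbos \cite{Mal} and B\'en\'eteau \cite{Be}. In \cite{GS} they are obtained from Shestakov's commutative alternative algebra \cite{Sh}. Alternative algebras were also applied to CML by Badeev \cite{Ba} and Pchelintsev \cite{Pch}.

As for embeddings, Shestakov \cite{Sh1} found noncommutative Moufang loops that lie in no $U(A)$. Grishkov conjectured at the conference Loops~'03 that every finite CML$_3$ is special. Sandu's preprint \cite[Corollary 6.6]{San} asserts that every CML is special and deduces $\delta(7)=1014$ from this. Theorem \ref{t1} shows that both statements about speciality are true up to 8 generators and false from 9 on. We use no result of \cite{San}.

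For an arbitrary number of generators we prove the following.

\begin{thm}\label{t2}
(i) Every CML $M$ has a homomorphism into some $U(A)$ with kernel contained in $Z(M)\cap M^{[2]}$. The loop $M/Z(M)$ is special.

(ii) For every $k$ there is a finite nonspecial CML$_3$ in which all subloops with $k$ generators are special. Hence no system of identities or quasi-identities in a bounded number of variables defines the special CML.
\end{thm}

By (i), every CML of nilpotency class at most 4 is special. This is also exact, since our loop with 9 generators has class 5. We do not determine the least order of a nonspecial CML.

The proofs need exact formulas in free loops. They are supplied by the next theorem, which we prove by comparing $L_n$ with Shestakov's algebra through a graded 3-algebra, following the plan of \cite{GS}.

\begin{thm}\label{t3}
The loop $L_n$ is special for every $n$, and
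$$
\delta(n)=n+\sum_{k\geq 1}\,[z^{2k+1}q^{k-1}]\ \prod_{j\geq 1}(1-q^j)\prod_{j\geq 0}(1+zq^j)^n,
$$
where the brackets denote a coefficient. In particular, $\delta(7)=1014$ and $\delta(8)=4760$.
\end{thm}

\section{Constructions}
\hspace{\parindent}
All vector spaces are over $\F$. For a CML $M$ put $M^{(0)}=M$ and $M^{(k+1)}=[M^{(k)},M,M]$. We use the following facts from \cite[Ch.~VIII]{Br}.

An associator is inverted when two arguments are transposed or one is inverted. The maps $x\mapsto (xa\cdot b)(ab)^{-1}=x[x,a,b]$ are automorphisms and generate the inner mapping group. The loop $M^{(1)}$ has exponent 3 and is generated by the associators. We have $[M^{(i)},M^{(j)},M^{(k)}]\subseteq M^{(i+j+k+1)}$. A set in which any three elements associate generates a group. If $M$ has $n\geq 2$ generators, then $M^{(n-1)}=1$.

Also, the natural map from the free CML $\tilde L_n$ to $L_n$ induces an isomorphism $\tilde L_n^{(1)}\simeq L_n^{(1)}$ (see \cite[\S1]{GS}). So a product of associators which is identically 1 in all CML$_3$ is identically 1 in all CML.

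\smallskip
Let $V$ have a basis $\theta_1,\dots,\theta_n$. Let $G=G_0\oplus G_1$ be the Grassmann algebra on the letters $\theta_i^{(j)}$, $j\geq 0$, where $\theta_i^{(0)}=\theta_i$. It has the even derivation $x\mapsto x'$ with $(\theta_i^{(j)})'=\theta_i^{(j+1)}$. Note that $x\mapsto x'''$ is a derivation too. A monomial $\theta_{i_1}^{(j_1)}\cdots\theta_{i_l}^{(j_l)}$ has {\it length} $l$ and {\it order} $j_1+\dots+j_l$. It vanishes if its length exceeds its order by more than $n$, because it then has more than $n$ letters from $V$.

Shestakov's algebra $C$ is the space $G$ with the product $x\cdot y=x'y+y'x$ for odd $x,y$, and $x\cdot y=xy$ if $x$ or $y$ is even. It is commutative and alternative (\cite{Sh}; see \cite[\S2]{GS}). Cubing is additive in $C$ and kills all monomials of positive length. Hence the elements with constant term 1 form a CML$_3$, which we denote by $U_1(C)$.

\begin{lem}\label{model}
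The space $G_1$ is a CML$_3$ under
\begin{equation}\label{circ}
a\circ b=a+b+a'ab+b'ba,
\end{equation}
and $g_0+g_1\mapsto g_0^{-1}g_1$ (computed in $G$) is a homomorphism $U_1(C)\to (G_1,\circ)$. For $a,b,c\in G_1$ we have
\begin{equation}\label{ass}
[a,b,c]=(abc)',\qquad (abc)''(abc)'=0.
\end{equation}
\end{lem}

{\bf Proof.} The product in $C$ of $g_0(1+a)$ and $h_0(1+b)$ is $g_0h_0(1+e+a+b)$, where $e=a'b+b'a+ab(g_0'/g_0-h_0'/h_0)$. Since $(a+b)e=-a'ab-b'ba$ and $(a+b)e^2=0$, we get $(1+e)^{-1}(a+b)=a\circ b$. So the map is a surjective homomorphism, and $(G_1,\circ)$ is a CML$_3$ with unit $0$ and inverse $-a$.

It suffices to prove (\ref{ass}) for three letters $a,b,c$. They generate a loop whose elements are sums of monomials of length $2k+1$ and order $k$, so $k\le 2$. The associator has no linear part, and its cubic part is
$$(a'b+b'a)c-(b'c+c'b)a=(abc)'.$$
Its part of length 5 is a combination of $abca'b'$, $abca'c'$, $abcb'c'$. This part is zero, since the associator changes sign with each of $a,b,c$. Finally, $(abc)''(abc)'=-6\,aa'bb'cc'=0$. $\Box$

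\smallskip
By substitution, (\ref{circ}) defines a CML$_3$ satisfying (\ref{ass}) on the odd part of any associative supercommutative $\F$-algebra with an even derivation. Malbos's loop \cite{Mal} is given by a formula of the same kind.

\smallskip
We call a map $f$ from $M$, or from $M^{(1)}$, to a vector space {\it affine} if
$$f(g)+f(g\al)+f(g\al^2)=0$$
for all $g$ in its domain and all $\al=[x,y,z]$ with $x,y,z\in M$. Let $J$ be the span of all elements $g+g\al+g\al^2$ in the loop algebra $\F M$.

\begin{lem}\label{aff}
The space $J$ is an ideal, and $A(M)=\F M/J$ is a commutative alternative algebra. The kernel $\kappa(M)$ of $M\to U(A(M))$ lies in $M^{(1)}$, and every affine map on $M$ or on $M^{(1)}$ is constant on $\kappa(M)$.
\end{lem}

{\bf Proof.} We have $(g\al^i)h=(gh)\varphi(\al)^i$ for an automorphism $\varphi$ depending only on $g,h$. As $\varphi(\al)$ is an associator, $J$ is an ideal. For $g=x\cdot yz$ and $\al=[x,y,z]$ we have $xy\cdot z+yz\cdot x+zx\cdot y=g\al+g+g\al^2$. So $A(M)$ satisfies $xy\cdot z+yz\cdot x+zx\cdot y=0$, which gives $x^2z=x\cdot xz$.

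An affine map on $M$ extends to a linear map on $A(M)$. An affine map on $M^{(1)}$ extends by zero to an affine map on $M$. Applying this to the constant map 1 we get $\kappa(M)\subseteq M^{(1)}$. $\Box$

\smallskip
The next lemma is our test for speciality.

\begin{lem}\label{test}
Let $E$ be a subgroup with $M^{[2]}\subseteq E\subseteq Z(M^{(1)})$, and let $X=M^{(1)}/E$. Write $E$ and $X$ additively. Suppose that a trilinear map $P:X^3\to E$ satisfies
\begin{equation}\label{P}
\begin{gathered}
P(u,v,w)=P(v,u,w),\qquad P(u,v,w)-P(v,w,u)=[u,v,w],\\
P(\bar\al,\bar\al,w)=0\quad\hbox{for every associator $\al$ of $M$}.
\end{gathered}
\end{equation}
Then there is an injective affine map on $M^{(1)}$, and $M$ is special.
\end{lem}

{\bf Proof.} Make $D=\F\oplus X\oplus \mathrm{Hom}(X,E)\oplus E$ into a unital commutative algebra, graded in degrees $0,1,2,3$, by $uv=P(u,v,\cdot)$ and $hw=h(w)$. The only nonzero associators of homogeneous elements are $(uv)w-u(vw)=[u,v,w]$ with $u,v,w\in X$. So $D$ is alternative.

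Choose associators $\al_i$ whose images form a basis of $X$. Let $Q$ be the free CML$_3$ of class 2 on generators $y_i$. Define homomorphisms $Q\times E\to M^{(1)}$ and $Q\times E\to U(D)$ by
$$y_i\mapsto\al_i,\ \ e\mapsto e\qquad\hbox{and}\qquad y_i\mapsto 1+\bar\al_i,\ \ e\mapsto 1+e.$$
The first is onto and has kernel in $Q^{(1)}\times E$. On this subgroup the second equals 1 plus the first. We obtain a homomorphism $f:M^{(1)}\to U(D)$. It is injective, since $f(g)$ has the component $\bar g$ in degree 1 and $f(e)=1+e$.

The automorphism of $D$ that changes the sign of the odd components inverts all $f(\al_i)$ and $f(e)$, hence all $f(g)$. For an associator $\al$ write $f(\al)=1+\bar\al+h+e$. Then $f(\al)^{-1}=1-\bar\al+h-e$, and multiplying these we get $2h=\bar\al^2=0$. Therefore $1+f(\al)+f(\al)^2=0$, and $f$ is affine. $\Box$

\smallskip
As in \cite[\S2]{GS}, the associator induces an alternating trilinear product $(x,y,z)$ on
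$$K_n=\bigoplus_{k\geq 0}L_n^{(k)}/L_n^{(k+1)},$$
and this 3-algebra is generated by $L_n/L_n^{(1)}$. Map $L_n$ to $(G_1,\circ)$ by sending the free generators to the $\theta_i$. By (\ref{circ}) and (\ref{ass}), the image of $L_n^{(k)}$ contains no monomials of length less than $2k+1$. Taking the part of length $2k+1$ defines a linear map $\psi:K_n\to G_1$ with $\psi((x,y,z))=(\psi(x)\psi(y)\psi(z))'$.

\begin{thm}\label{inj}
The map $\psi$ is injective. Consequently $L_n$ embeds into $(G_1,\circ)$, and an element of $L_n$ with no monomials of length less than $2k+1$ lies in $L_n^{(k)}$.
\end{thm}

To prove this we read Bruck's identities as the existence of commuting operators on a free 3-algebra. These operators reduce the theorem to a statement about an algebra with one family of three-term relations.

\section{The dimensions of $K_n$}
\hspace{\parindent}
Let $B$ be obtained from the exterior algebra $\Lambda V$ by adjoining central elements $w_j(a,b)$, $j\geq1$, symmetric and bilinear in $a,b\in V$, with the relations
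\begin{equation}\label{pl}
w_j(a,b)c+w_j(b,c)a+w_j(c,a)b=0.
\end{equation}
There is a homomorphism $\beta:B\to G$, identical on $V$, with
$$\beta(w_j(a,b))=a^{(j)}b+b^{(j)}a.$$
For $\nu=(\nu_1,\nu_2,\dots)$ let $B(\nu,c)$ be the component of degree $\nu_j$ in $w_j$ and of degree $c$ in $\Lambda V$. Put $m=\sum\nu_j$. We write $1_J$ for the characteristic sequence of a finite set $J$ of positive integers. Components with a negative degree are zero.

\begin{prop}\label{B}
For $c\geq 2$ the map $\beta$ is injective on $B(\nu,c)$. The part of $B(\nu,c)$ of degree $r_i$ in $\theta_i$, $1\le i\le n$, has dimension equal to the coefficient of $z^{c+m}\prod y_j^{\nu_j}\prod t_i^{r_i}$ in
\begin{equation}\label{gf}
\prod_{j\geq1}(1-y_j/z)\ \prod_{i=1}^n\Big((1+zt_i)\prod_{j\geq1}(1+y_jt_i)\Big).
\end{equation}
\end{prop}

{\bf Proof.} We use induction on $m$, and discard the letters with $r_i=0$.

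{\bf Step 1.} Let all $r_i=1$. Multiplying each monomial by the sign of the permutation formed by its letters, we pass to the following commutative problem. Let $S=\F[p_1,\dots,p_n]$. Let $Z$ be the $S$-module with generators $w_{ab}=-w_{ba}$ of degree 0 and relations $w_{ab}p_d+w_{bd}p_a+w_{da}p_b=0$. Our space becomes the multilinear part of the degree $c$ component of $\bigotimes_j\Sym^{\nu_j}Z$, with all products over $S$. The map $\beta$ is induced by $Z\to S^n$, $w_{ab}\mapsto p_be_a-p_ae_b$.

After $p_a$ is inverted, $Z$ is generated by the $w_{ab}$, $b\neq a$, whose images form a basis of the kernel of $S^n\to S$, $e_b\mapsto p_b$. So on ${\bf P}^{n-1}$ we have an exact sequence of vector bundles
\begin{equation}\label{eul}
0\to \tilde Z(-1)\to V\otimes{\cal O}\to{\cal O}(1)\to 0.
\end{equation}

Regard $p$ as a vector and $w$ as a bivector with coefficients in $\Sym\, Z$. The relations say $p\wedge w=0$. Contraction gives $p_aw=p\wedge\iota_aw$, whence $p_a\,w\wedge w=0$. Thus the Pl\"ucker quadrics in the $w_{ab}$ are killed by all $p_a$. Let $H_l$ be the quotient of $\Sym^lZ$ by the multiples of these quadrics. In positive degrees our tensor product coincides with $H=\bigotimes_jH_{\nu_j}$.

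The ring $\bigoplus_lH_l$ is the homogeneous coordinate ring of the Grassmannian of planes in $(n+1)$-space, with $p_a=w_{a,n+1}$. By the classical standard monomial theorem, $H_l$ has the basis $w_{a_1b_1}\cdots w_{a_lb_l}p_{d_1}\cdots p_{d_s}$, where
$$a_i<b_i,\qquad b_1\le\dots\le b_l,\qquad a_1\le\dots\le a_l\le d_1\le\dots\le d_s.$$
Filter $H_l$ by $\sum(a_i+b_i)$. For $d<a_l$ the relation for $w_{a_lb_l}p_d$ lowers this sum. So for $l\geq1$ the factors are direct sums of modules $S/(p_1,\dots,p_{a_l-1})$. Hence the Castelnuovo--Mumford regularity of $H_l$ is at most 0.

We now apply the following theorem \cite[Corollary 3.1]{EHU}, credited there to Sidman and Caviglia: if $A_1,A_2$ are finitely generated graded $S$-modules and $\mathrm{Tor}_1(A_1,A_2)$ has Krull dimension at most 1, then $\reg (A_1\otimes A_2)\le\reg A_1+\reg A_2$. The $H_l$ are locally free away from the origin, so $\reg H\le 0$. Therefore the degree $c$ component of $H$ is the space of sections of $\tilde H(c)$, and this bundle has no higher cohomology.

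By (\ref{eul}), $\beta$ is injective on the bundle, hence on its sections. Also by (\ref{eul}), the class of $\tilde H(c)$ in the torus-equivariant Grothendieck group is
$$\sum_J(-1)^{|J|}\Big(\bigotimes_j\Sym^{(\nu-1_J)_j}V\Big)\otimes{\cal O}(c+m+|J|).$$
The multilinear part of its Euler characteristic is the coefficient of $z^{c+m}\prod y_j^{\nu_j}$ in $(z+\sum y_j)^n\prod(1-y_j/z)$, as required.

{\bf Step 2.} Let a letter $x$ have degree $r\geq2$. Denote by $B^0$ the algebra built on the other letters, and indicate the degree in $x$ by a subscript. By (\ref{pl}), modulo $xB$ we have $w_j(x,x)d\equiv0$ and $w_j(x,a)d\equiv-w_j(x,d)a$. So for $s\geq1$ the product
$$w_{j_1}(x,a_1)\cdots w_{j_l}(x,a_l)\,d_1\cdots d_s$$
is skew-symmetric in $a_1,\dots,a_l,d_1,\dots,d_s$ modulo $xB$. In particular it is zero modulo $xB$ if two of the $j_i$ coincide. Replacing $a_1\cdots a_ld_1\cdots d_s$ by this product, with $J=\{j_1<\dots<j_l\}$, defines a surjection
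$$\bigoplus_{|J|=l}B^0(\nu-1_J,s+l)\to (B/xB)(\nu,s)_l.$$
It respects (\ref{pl}), since the letter used in that relation can be put in the place of $d_1$. Followed by $\beta$, it sends an element $b$ of the summand $J$ to $\pm x^{(j_1)}\cdots x^{(j_l)}\beta(b)$ modulo $xG$.

Multiplication by $x$ maps $(B/xB)(\nu,c-1)_{r-1}$ onto $(xB)(\nu,c)_r$. Thus $(B/xB)(\nu,c)_r$ and $(xB)(\nu,c)_r$ are images of
$$\bigoplus_{|J|=r}B^0(\nu-1_J,c+r)\qquad\hbox{and}\qquad\bigoplus_{|J|=r-1}B^0(\nu-1_J,c+r-2).$$
By induction these two sums map injectively to $G/xG$ and to $xG$, respectively. So both surjections are bijective, and $\beta$ is injective on $B(\nu,c)_r$. The resulting recursion for dimensions is the one obtained by expanding the factor of (\ref{gf}) that belongs to $x$. $\Box$

\smallskip
We turn to 3-algebras. Put $f_0(x,y,z)=(x,y,z)$ and
$$f_{m+1}(x,y,z;a_1,\dots,a_m,a)=(f_m(x,y,a;a_1,\dots,a_m),a,z).$$
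Let $\cal V$ be the variety of alternating 3-algebras defined by
\begin{gather}
f_m\hbox{ is skew-symmetric in $x,y,z$ and symmetric in the $a_i$}\quad(m\geq1),\label{Br}\\
((a,b,c),d,x)-((a,b,d),c,x)+((a,c,d),b,x)-((b,c,d),a,x)=0.\label{four}
\end{gather}
We write $R_{ab}x=(x,a,b)$.

\begin{lem}\label{var}
The 3-algebra $K_n$ belongs to $\cal V$.
\end{lem}

{\bf Proof.} For arguments in $L_n/L_n^{(1)}$, the identities (\ref{Br}) and
\begin{equation}\label{der}
R_{ab}(x,y,z)=(R_{ab}x,y,z)+(x,R_{ab}y,z)+(x,y,R_{ab}z)
\end{equation}
are due to Bruck \cite[Ch.~VIII]{Br}; see also \cite[\S\S1, 3]{GS}. Adding the expansions (\ref{der}) of $R_{ab}(x,c,d)$ and $R_{cd}(x,a,b)$ gives (\ref{four}).

To pass to arbitrary arguments we use Higman's retraction argument (cf.~\cite{Ev}). The identities have degree at most 2 in each variable, so they are equivalent to their linearizations. Read a linearized identity of degree $d=2k+1$ as a product $r\in L_d$ of iterated associators of the generators $x_i$. Then $r\in L_d^{(k+1)}$, and $r$ is killed by each retraction $\pi_i:x_i\mapsto1$. Applying $\prod(1-\pi_i)$ to the class of $r$ in $K_d$, we express this class by 3-words that contain every $x_i$. Divide $r$ by the corresponding associators and repeat. Since $L_d$ is nilpotent, $r$ is a product of iterated associators of degree greater than $d$, each containing every $x_i$. So substituting elements of $L_n^{(j_i)}$ for the $x_i$ sends $r$ into $L_n^{(k+1+\sum j_i)}$, as required. $\Box$

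\smallskip
Let $T=V\oplus T^+$ be the free algebra of $\cal V$ on $\theta_1,\dots,\theta_n$, where $T^+=(T,T,T)$.

\begin{lem}\label{W}
There are pairwise commuting linear operators $W_a$ on $T^+$, $a\in T$, such that $W_a(x,y,z)=((x,y,a),a,z)$ for all $x,y,z\in T$.
\end{lem}

{\bf Proof.} Each value in $T$ of an identity (\ref{Br}) or (\ref{four}) has the form $\sum\pm(u_i,v_i,w_i)=0$, where the outermost products are displayed. Let $I\subseteq\Lambda^3T$ be spanned by the corresponding sums $\sum\pm u_i\wedge v_i\wedge w_i$. The space $\hat T=V\oplus\Lambda^3T/I$ has a natural map $p$ to $T$. With the product $p(u)\wedge p(v)\wedge p(w)+I$ it belongs to $\cal V$, and $p$ is a homomorphism. By freeness $p$ has a homomorphic section, which sends $(x,y,z)$ to $x\wedge y\wedge z+I$.

By (\ref{Br}), $x\wedge y\wedge z\mapsto((x,y,a),a,z)$ is a well-defined map on $\Lambda^3T$. It remains to see that it kills $I$. It takes a relation (\ref{Br}) for $f_m$ to one for $f_{m+1}$. It takes a relation (\ref{four}) to $(u,a,x)$, where $u$ is again a value of the left side of (\ref{four}). So $W_a$ exists. Finally, $W_bW_a(x,y,z)=f_2(x,y,z;a,b)$ is symmetric in $a,b$. $\Box$

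\smallskip
Let $\Phi$ be the commutative algebra generated by the $W_a$, and put $W_{a,b}=W_{a+b}-W_a-W_b$. For $f\in\Phi$ put $R_{cd}(f)=R_{cd}f-fR_{cd}$.

\begin{lem}\label{rel}
(i) Identity (\ref{der}) holds in $T$, and $R_{cd}(\Phi)\subseteq\Phi$.

(ii) The element $R_{cd}(x,y,z)$ is a linear combination of elements $W_{p,q}(r,s,t)$, where $p,q,r,s,t$ is a permutation of $c,d,x,y,z$.

(iii) $W_{a,b}(x,y,c)+W_{b,c}(x,y,a)+W_{c,a}(x,y,b)=0$.

(iv) For $f\in\Phi$, the element $R_{cd}(f)(x,y,z)$ is skew-symmetric in $c,d,x,y,z$.
\end{lem}

{\bf Proof.} Fix $x_1,\dots,x_5\in T$ and put $e_{ijk}=\mathrm{sgn}(ijklm)((x_i,x_j,x_k),x_l,x_m)$. This depends only on the set $\{i,j,k\}$. The difference $u_{kl}=e_{ijk}-e_{ijl}$ equals $\pm W_{x_k,x_l}(x_i,x_j,x_m)$, and by (\ref{Br}) it does not depend on $i,j$. Hence $u_{kl}+u_{lm}+u_{mk}=0$. So $u_{kl}=t_k-t_l$ and $e_{ijk}=e+t_i+t_j+t_k$ for some $e,t_1,\dots,t_5\in T$. Now (\ref{four}) gives $e=0$.

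Therefore $e_{123}=e_{145}+e_{245}+e_{345}$, which is (\ref{der}), and $e_{123}=u_{12}-u_{23}$, which is (ii). From (\ref{der}) we get $R_{cd}(W_a)=W_{a,R_{cd}a}$, which completes (i). Item (iii) is the sum of $((x,y,a),b,c)$ over all permutations of $a,b,c$, and this is zero.

For (iv), let $f$ be a product of operators $W_a$. Then $f(x,y,c)=(u,v,c)$ with $u,v$ independent of $c$. Hence
$$R_{cd}f(x,y,c)=W_cf(x,y,d)=fW_c(x,y,d)=fR_{cd}(x,y,c).$$
So $R_{cd}(f)(x,y,z)$ is skew-symmetric in $c,z$, as well as in $c,d$ and in $x,y,z$. $\Box$

\smallskip
{\bf Proof} of Theorems \ref{inj} and \ref{t3}. A {\it block of order} $j$ is an operator
$$g=R_{c_1d_1}(\cdots R_{c_{j-1}d_{j-1}}(W_{a,b})\cdots)\in\Phi,\qquad a,b,c_i,d_i\in V.$$
Let $F_m$ be spanned by the elements $g_1\cdots g_l(x,y,z)$ with $l\geq m$, where the $g_i$ are blocks and $x,y,z\in V$. We call $x,y,z$ and all $c_i,d_i$ of all blocks the {\it free letters} of such an element.

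By Lemma \ref{rel}(ii), $R_{cd}(V,V,V)\subseteq F_1$ for $c,d\in V$, and so every $F_m$ is stable under these $R_{cd}$. By (\ref{der}),
$$R_{(a,b,c)d}=R_{bc}R_{ad}+R_{ca}R_{bd}+R_{ab}R_{cd}.$$
Hence all multiplication operators of $T$ lie in the algebra generated by the $R_{cd}$ with $c,d\in V$. It follows that $F_0=T^+$.

Suppose that $\sum g_i\tau_i\in F_2$, with blocks $g_i$ and $\tau_i\in(V,V,V)$. Applying $R_{cd}$, $c,d\in V$, we get $\sum R_{cd}(g_i)\tau_i\in F_2$. Start from Lemma \ref{rel}(iii) and (iv) and iterate. We find that, modulo $F_2$, the element $g(x,y,z)$ is skew-symmetric in its free letters and satisfies (\ref{pl}) in $a,b,z$. Multiplying by further blocks, we obtain a surjection
\begin{equation}\label{sur}
\bigoplus_{\sum\nu_j=m}B(\nu,c_\nu)\to F_m/F_{m+1},\qquad c_\nu=3+2\sum_j(j-1)\nu_j.
\end{equation}
It replaces each $w_j(a,b)$ by a block of order $j$ and uses the exterior factor for the free letters.

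The derivation of $G$ is injective on $G_1$. Indeed, if $\theta_i^{(j)}$ occurs in $u$ and $j$ is maximal, then $\theta_i^{(j+1)}$ occurs in $u'$. So the composite $T^+\to K_n\to G_1$ has the form $t\mapsto\mu(t)'$ for a unique linear map $\mu:T^+\to G_1$. For $a,b,c,d\in V$ we have
$$\mu((a,b,c))=abc,\qquad\mu(W_{a,b}t)=(a'b+b'a)\mu(t),\qquad\mu(R_{cd}t)=cd\,\mu(t)'.$$
If $f\in\Phi$ acts through $\mu$ as multiplication by $\varphi$, then $R_{cd}(f)$ acts as multiplication by $cd\,\varphi'$. Hence the block $g$ acts as multiplication by
$$c_1d_1\cdots c_{j-1}d_{j-1}(a^{(j)}b+b^{(j)}a)$$
plus monomials with at least two differentiated letters. Thus all monomials in $\mu(F_m)$ have at least $m$ differentiated letters. The map (\ref{sur}), followed by taking the part of $\mu$ with exactly $m$ such letters, is $\beta$.

Different $\nu$ give disjoint sets of monomials. By Proposition \ref{B}, (\ref{sur}) is bijective and $\mu$ is injective. Therefore $T\simeq K_n$ and $\psi$ is injective. Since $L_n$ is nilpotent, Theorem \ref{inj} follows.

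The embedding $L_n\to G_1$ factors through the map $L_n\to U_1(C)$ sending the generators to the $1+\theta_i$. So $L_n$ is special. Finally, for $k\geq1$ the component of $T$ of degree $2k+1$ has dimension $\sum\dim B(\nu,c_\nu)$, taken over $\sum j\nu_j=k-1$. Putting $t_i=1$ and $y_j=zq^j$ in (\ref{gf}) gives the formula for $\delta(n)$. In particular,
\begin{align*}
\delta(7)&=7+35+224+440+273+35=1014,\\
\delta(8)&=8+56+504+1560+1848+728+56=4760.\qquad\Box
\end{align*}

\section{The loops with $n<9$ generators}
\hspace{\parindent}
Let $M$ be a CML with 8 generators. By Lemma \ref{aff} it is enough to find an injective affine map on $M^{(1)}$. This problem depends only on the loop $M^{(1)}$ and on the set of associators of $M$ in it. Since $\tilde L_8^{(1)}\simeq L_8^{(1)}$, we may assume that $M=L/N$, where $L=L_8$ and $N\subseteq L^{(1)}$. Put
$$E=M^{(4)},\qquad X=M^{(1)}/E.$$
As $M^{(7)}=1$, we have $M^{[2]}\subseteq E\subseteq Z(M^{(1)})$. We will construct a map $P$ satisfying (\ref{P}).

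Regard $L$ as a subloop of $(G_1,\circ)$ with $n=8$. Its elements are sums of monomials of length $2k+1$ and order $k$. Call such a monomial {\it long} if $k\geq4$. By (\ref{circ}), the operation $\circ$ is addition on $L^{(4)}$, and it is addition modulo long monomials on $L^{(1)}$.

Let $\Omega\subseteq G_1$ be spanned by the products $abc$ with $a,b,c\in L$. For $\om\in\Omega$ let $\bar\om\in\Lambda^3V$ be its part of length 3. If $\sum a_ib_ic_i=0$, then the product of the $[a_i,b_i,c_i]$ has only long monomials, so it lies in $L^{(4)}$ by Theorem \ref{inj}. Hence $abc\mapsto[a,b,c]$ defines a linear surjection
$$\pi:\Omega\to X.$$
For $q\in G_0$ and $\gamma\in G_1$ put
$$\Theta_q(\gamma)=(q'\gamma-q\gamma')'.$$

\begin{lem}\label{theta}
Let $q$ be a linear combination of elements $\om_1'\om_2$ with $\om_1,\om_2\in\Omega$. Then $\Theta_q(\om')\in L^{(4)}$ for all $\om\in\Omega$, and $\Theta_q(\om')\in N$ if $\pi(\om)=0$.
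\end{lem}

{\bf Proof.} Take $a_1,\dots,a_6\in L$ and split them into three pairs with products $h_1,h_2,h_3$. Put $R_i\gamma=(h_i\gamma)'$. Expanding the derivatives, we get
$$R_1R_2R_3-R_3R_2R_1=\Theta_u,\qquad u=h_2(h_1h_3'-h_1'h_3).$$
Let $t_i$ be the product $a_1\cdots a_6$ with $a_i$ differentiated. As the splitting varies, $u$ takes, up to sign, all values $t_i+t_j-t_k-t_l$ with distinct indices. These span all sums $\sum\lambda_it_i$ with $\sum\lambda_i=0$. In characteristic 3 one such sum is $t_1+t_2+t_3=(a_1a_2a_3)'a_4a_5a_6$.

By (\ref{ass}), the restriction of $\Theta_q$ to $L$ is therefore a linear combination of products of three operators $\gamma\mapsto[\gamma,a,b]$, $a,b\in L$. So it maps $L^{(1)}$ into $L^{(4)}$ and $N$ into $N\cap L^{(4)}$. It kills every long monomial $\gamma$, because in $q'\gamma-q\gamma'$ the length exceeds the order by at least 9. Hence $\Theta_q$ is a homomorphism on $L^{(1)}$ and induces a linear map $X\to E$. By linearity, the value of this map at $\pi(\om)$ is the class of $\Theta_q(\om')$. $\Box$

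\smallskip
For $\om_1,\om_2,\om_3\in\Omega$ put $q=\om_1'\om_2+\om_2'\om_1$ and
$$P_0(\om_1,\om_2,\om_3)=\Theta_q(\om_3'),\qquad Y(\om_1,\om_2,\om_3)=(\om_1'''\om_2+\om_2'''\om_1)\om_3'-q\om_3'''.$$
For $h$ in the span of $\Omega\Omega$ and $\om\in\Omega$ put
$$D(h,\om)=(h\om')'''-(h\om''')'.$$

\begin{lem}\label{cyc}
We have $D(h,\om)=\Theta_{h'}(\om')$ and
\begin{align*}
P_0(\om_1,\om_2,\om_3)-P_0(\om_2,\om_3,\om_1)&=(\om_1'\om_2'\om_3')'+D(\om_3\om_1,\om_2),\\
Y(\om_1,\om_2,\om_3)-Y(\om_2,\om_3,\om_1)&=D(\om_3\om_1,\om_2).
\end{align*}
\end{lem}

{\bf Proof.} The product $\om_1\om_2\om_3$ is invariant under cyclic permutations. Let $s_i$ denote differentiation of its factor $\om_i$, and let $s=s_1+s_2+s_3$. Then $P_0$, $Y$ and $D(\om_3\om_1,\om_2)$ are given by the polynomials $sp_2$, $p_3$ and $s^3s_2-ss_2^3$, where
$$p_l=(s_1^l-s_2^l)s_3-(s_1-s_2)s_3^l.$$
We have
$$p_l(s_1,s_2,s_3)-p_l(s_2,s_3,s_1)=s_2(s_1^l+s_3^l)-s_2^l(s_1+s_3).$$
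In characteristic 3 this equals $s_1s_2s_3+s^2s_2-s_2^3$ for $l=2$, and $s^3s_2-ss_2^3$ for $l=3$. Finally, for $h=\om_3\om_1$ the element $\Theta_{h'}(\om_2')$ is given by $s(s-s_2)s_2(s-2s_2)=s^3s_2-ss_2^3$. $\Box$

\smallskip
Thus $D$ measures the failure of $P_0$ to satisfy (\ref{P}). The next lemma allows us to remove it, and this is where the number 8 is decisive. Let $V_0$ be the least subspace of $V$ such that $\bar\om\in\Lambda^3V_0$ for all $\om\in\ker\pi$. Let $\mathfrak a$ be the ideal of $G$ generated by $v'$ and $v'''$ for $v\in V_0$.

\begin{lem}\label{rho}
There is a linear map $\rho:G\to E$ which vanishes on $\mathfrak a$ and sends every element $D(h,\om)\in L^{(4)}$ to its class modulo $N$. Moreover, $D(h,\om)=D(\bar h,\bar\om)$, where $\bar h\in\Lambda^6V$ is the part of $h$ of length $6$.
\end{lem}

{\bf Proof.} A formal product of a monomial of $h$ and a monomial of $\om$ has length $9+2k$ and order $k$, so it has at least $9+k$ letters from $V$. The derivations $x\mapsto x'$ and $x\mapsto x'''$ change one letter at a time. Hence only the terms with $k=0$ contribute to $h\om'$ and $h\om'''$. This proves the last assertion.

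Put $\Delta=\theta_1\cdots\theta_8$ and define $v=v(\bar h,\bar\om)=\sum v_i\theta_i$ by $\bar h\,\partial\bar\om/\partial\theta_i=v_i\Delta$. Then $h\om'=\Delta v'$ and $h\om'''=\Delta v'''$. So
$$D(h,\om)=\zeta(v),\qquad\hbox{where}\quad\zeta(v)=\Delta'''v'-\Delta'v'''.$$
The pairing $\Lambda^6V\times\Lambda^2V\to\F\Delta$ is perfect. Therefore, as $\bar h$ varies, $v(\bar h,\bar\om)$ runs over all contractions of $\bar\om$ with elements of $\Lambda^2V^*$. These form the least subspace whose third exterior power contains $\bar\om$. Since $D(h,\om)=\Theta_{h'}(\om')$, Lemma \ref{theta} gives
$$\zeta(V)\subseteq L^{(4)},\qquad\zeta(V_0)\subseteq N.$$

Let $v\notin V_0$. Choose a basis of $V$ containing $v$ and a basis of $V_0$, and let $\Delta_v$ be the product of its members other than $v$. In this basis $\mathfrak a$ is spanned by monomials. The monomial $\Delta_vv'v'''$ is not among them, but it occurs in $\zeta(v)$ with coefficient $\pm2$. So $\zeta(v)\notin\mathfrak a$.

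Thus $\zeta(V)\cap\mathfrak a\subseteq N$. The natural map $\zeta(V)\to E$ therefore extends to a linear map on $G$ which vanishes on $\mathfrak a$. $\Box$

\begin{prop}\label{eight}
Every CML with at most $8$ generators is special.
\end{prop}

{\bf Proof.} Define a trilinear map $\Omega^3\to E$ by
$$P(\om_1,\om_2,\om_3)=\big(P_0(\om_1,\om_2,\om_3)\bmod N\big)-\rho\big(Y(\bar\om_1,\bar\om_2,\bar\om_3)\big).$$
It is symmetric in $\om_1,\om_2$. By (\ref{ass}) and Lemmas \ref{cyc} and \ref{rho},
\begin{equation}\label{cycP}
P(\om_1,\om_2,\om_3)-P(\om_2,\om_3,\om_1)=[\pi\om_1,\pi\om_2,\pi\om_3].
\end{equation}
It vanishes for $\om_1=\om_2=abc$, since $(abc)'abc=(abc)'''abc=0$ for any odd $a,b,c$.

Let $\pi(\om_3)=0$. Then $P_0(\om_1,\om_2,\om_3)\in N$ by Lemma \ref{theta}, and $Y(\bar\om_1,\bar\om_2,\bar\om_3)\in\mathfrak a$ because $\bar\om_3\in\Lambda^3V_0$. So $P$ vanishes when its third argument lies in $\ker\pi$. By (\ref{cycP}) the same holds for the first argument, and by symmetry for the second. Hence $P$ descends to $X^3$ and satisfies (\ref{P}). Lemma \ref{test} completes the proof. $\Box$

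\section{The loops with $n\geq9$ generators}
\hspace{\parindent}
We first show that the obstruction to speciality is always central.

\smallskip
{\bf Proof} of Theorem \ref{t2}(i). The projection $M^{(1)}\to M^{(1)}/M^{[2]}$ is affine, so $\kappa(M)\subseteq M^{[2]}$.

Fix $a,b\in G_1$, and let $\mathfrak b$ be the ideal generated by $a,b,a',b'$. For $y=[g,a,b]=(gab)'$ we have $y\in\mathfrak b^2$ and $y'\in\mathfrak b$. Since $\mathfrak b^5=0$, the operation $\circ$ is addition on the space of all such $y$. If $\al$ is an associator, then (\ref{circ}) and (\ref{ass}) give
$$g+g\circ\al+g\circ(-\al)=2\al'\al g=0.$$
Hence, for $\al=[x,y,z]$, the identities
$$[[g_1,a,b],[g_2,a,b],[g_3,a,b]]=1,\qquad([g,a,b][g\al,a,b])[g\al^2,a,b]=1$$
hold in $(G_1,\circ)$. By Theorem \ref{inj} they hold in all CML$_3$, and so in all CML.

Thus for any $a,b\in M$ the map $g\mapsto[g,a,b]$ takes values in an elementary abelian 3-group and is affine. These maps all send $g$ to 1 exactly when $g\in Z(M)$. So $\kappa(M)\subseteq Z(M)$. They also descend to affine maps on $M/Z(M)$, which gives $\kappa(M/Z(M))=1$. $\Box$

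\smallskip
For the examples, consider a homomorphism of a CML into $U(A)$, where $A$ is an alternative ring. We may assume that $A$ is spanned by the image, so that $A$ is commutative. From now on $(x,y,z)=xy\cdot z-x\cdot yz$ is the associator of $A$. For loop elements we have
\begin{equation}\label{ring}
(x,y,z)=(x\cdot yz)([x,y,z]-1),\qquad([x,y,z]-1)^2=0.
\end{equation}
The second equality follows from the first and from $(x,z,y)=-(x,y,z)$.

In the commutative case the standard identities of alternative rings \cite{ZSSS} give
$$3(x,y,z)=0,\qquad(x^2,y,z)=2x(x,y,z),\qquad((x,y,z),y,z)=0.$$
So $x\mapsto(x,y,z)$ is a derivation with square zero. Applying it twice to $x^2$ we get $(x,y,z)^2=0$. Linearization gives
\begin{equation}\label{lin}
\begin{aligned}
&(a_i,b_i,c_i)(a_j,b_j,c_j)+(a_i,b_j,c_j)(a_j,b_i,c_i)\\
&\qquad+(a_j,b_i,c_j)(a_i,b_j,c_i)+(a_j,b_j,c_i)(a_i,b_i,c_j)=0.
\end{aligned}
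\end{equation}

Let $\Gamma$ be the Grassmann algebra over $\F[\varepsilon]/(\varepsilon^2)$ on nine letters $a_i,b_i,c_i$, $i\in\F$. Define an even $\F[\varepsilon]$-linear derivation by
$$a_0'=\varepsilon a_0,\qquad a_i'=ia_i\ \ (i\neq0),\qquad b_i'=ib_i,\qquad c_i'=(i+1)c_i.$$
For $\Delta=a_0b_0c_0\,a_1b_1c_1\,a_2b_2c_2$ we have $\Delta'=\varepsilon\Delta$. Let $N$ be $\varepsilon$ times the span of the odd monomials of length at most 7. It is a subgroup of $(\Gamma_1,\circ)$. It is normal by (\ref{ass}), since $(\varepsilon\Delta)'=0$. Let $M$ be the subloop of $(\Gamma_1,\circ)/N$ generated by the nine letters.

\begin{prop}\label{nine}
The loop $M$ is a finite nonspecial CML$_3$ of class $5$.
\end{prop}

{\bf Proof.} Put $\al_i=[a_i,b_i,c_i]$ and $g_i=a_i\circ(b_i\circ c_i)$. By (\ref{ass}), $\al_0=(1+\varepsilon)a_0b_0c_0$ and $\al_i=a_ib_ic_i$ for $i\neq0$. So
$$[\al_0,\al_1,\al_2]=\varepsilon\Delta\notin N.$$
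As $\Gamma$ has no monomials of length 11, the class of $M$ is 5.

Consider a homomorphism $M\to U(A)$. Let $i\in\{0,1\}$ and $j=i+1$. Since $i+2j+1=0$, the associators $[a_i,b_j,c_j]$, $[a_j,b_i,c_j]$, $[a_j,b_j,c_i]$ lie in $N$. So the last three terms of (\ref{lin}) vanish in $A$, and
$$\big(g_i(\al_i-1)\big)\big(g_j(\al_j-1)\big)=0.$$
In $\Gamma$ we have $\al_ig_i=\al_jg_j=0$. By (\ref{ass}), any three of $\al_i,g_i,\al_j,g_j$ associate, so these elements generate a group. Hence we may cancel $g_i$ and $g_j$, and
$$(\al_0-1)(\al_1-1)=(\al_1-1)(\al_2-1)=0.$$
Therefore $(\al_0,\al_1,\al_2)=(\al_0-1,\al_1-1,\al_2-1)=0$ in $A$. The element $[\al_0,\al_1,\al_2]\neq1$ thus lies in the kernel of the homomorphism. $\Box$

\smallskip
Theorem \ref{t1} follows from Propositions \ref{eight} and \ref{nine}. The last proof used six relations $[\sigma]=1$, where $\sigma$ is a triple of letters. We now replace each of them by a relation involving many generators.

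\smallskip
{\bf Proof} of Theorem \ref{t2}(ii). For each of the six triples $\sigma$, let $\sigma^*$ be the triple paired with it in (\ref{lin}). Adjoin to the nine letters new letters $x_{\sigma l},y_{\sigma l},z_{\sigma l},t_{\sigma l}$, $0\le l\le k$. Let $V$ be the $\F$-span of the old letters and $\hat V$ the span of all letters. Let $Q$ be the free CML$_3$ of class 2 on all letters, so that $Q/Q^{(1)}=\hat V$ and $Q^{(1)}=\Lambda^3\hat V$. Regard $\sigma$ and $\sigma^*$ as trivectors. Let $I_0$ be spanned by all elements $x_{\sigma l}\wedge y_{\sigma l}\wedge z_{\sigma l}-\sigma^*$, and let $I$ be spanned by $I_0$ and the six elements
$$r_\sigma=\sum_lx_{\sigma l}\wedge y_{\sigma l}\wedge t_{\sigma l}-\sigma.$$
Let $\eta$ fix the old letters, send $x_{\sigma l},y_{\sigma l},z_{\sigma l}$ to the letters of $\sigma^*$, and send $t_{\sigma l}$ to the unit of $M$. We also regard $\eta$ as a linear map $\hat V\to V$. Let $M_k$ be the subloop of $(Q/I)\times M$ generated by the pairs $(u,\eta(u))$, where $u$ runs over all letters. We denote such a pair by $u$.

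{\bf Step 1.} The loop $M_k$ is not special. Fix $\sigma$ and omit it from the indices. The elements $\gamma_l=[x_l,y_l,t_l]$ are central in $M_k$, and
$$\prod_l\gamma_l=[\sigma],\qquad\gamma_l[\sigma^*]=[x_l,y_l,z_lt_l].$$
Consider a homomorphism $M_k\to U(A)$. Applying (\ref{ring}) to the three associators $\gamma_l$, $[\sigma^*]$ and $\gamma_l[\sigma^*]$, we get $2(\gamma_l-1)([\sigma^*]-1)=0$. Since also $3(\gamma_l-1)=0$, this product is zero. Hence $([\sigma]-1)([\sigma^*]-1)=0$. As $[\sigma]$ is central, the last three terms of (\ref{lin}) again vanish. The rest of the proof of Proposition \ref{nine} applies without change, because the $\al_i$ are central in $Q/I$.

{\bf Step 2.} Every subloop $H$ of $M_k$ with $k$ generators is special. Its image $V_H$ in $\hat V$ has dimension at most $k$. Suppose that an element of $I$ involves $r_\sigma$ with coefficient $\lambda\neq0$. Its contraction with the covectors dual to $x_{\sigma l},y_{\sigma l}$ is $\pm\lambda t_{\sigma l}$ plus a multiple of $z_{\sigma l}$. These $k+1$ vectors are independent, so the element is not in $\Lambda^3V_H$. Thus $I\cap\Lambda^3V_H\subseteq I_0$. Since $\Lambda^3\eta$ kills $I_0$, the first projection gives a homomorphism
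$$\chi:H^{(1)}\to\Lambda^3V_H/(I\cap\Lambda^3V_H)\to\Lambda^3V\subseteq\Gamma.$$
It sends associators of $H$ to decomposable trivectors.

We have $H^{[2]}\subseteq1\times\F\varepsilon\Delta$. If $H^{[2]}=1$, then $H$ is special by part (i). Otherwise put $E=H^{[2]}\simeq\F\varepsilon\Delta$, and choose an $\F$-linear projection $p:\Gamma\to\F\varepsilon\Delta$. For $u_i\in H^{(1)}/E$ and $\om_i=\chi(u_i)$ put
$$P(u_1,u_2,u_3)=p\big((\om_1''\om_2'+\om_2''\om_1')\om_3'\big).$$
This map is trilinear and symmetric in $u_1,u_2$. It satisfies the last condition of (\ref{P}) by (\ref{ass}). Since $(s_1-s_2)-(s_2-s_3)=s_1+s_2+s_3$, we also have
$$P(u_1,u_2,u_3)-P(u_2,u_3,u_1)=(\om_1'\om_2'\om_3')'.$$
The second component of $u_i$ is represented by $\om_i'$ plus monomials of length at least 5, so the right side is $[u_1,u_2,u_3]$. By Lemma \ref{test}, $H$ is special.

A quasi-identity in $k$ variables that holds in all special CML therefore holds in the nonspecial loop $M_k$. $\Box$

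\end{document}
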